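\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\newcommand{\Gc}{\Gamma_{\mathrm{cusp}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{The Stieltjes property of the cusp anomalous dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Beisert--Eden--Staudacher equation defines the cusp anomalous dimension $\Gc(g)$ of planar $\mathcal N=4$ super Yang--Mills theory for $g>0$. We prove that $\Gc$ continues holomorphically in $g^2$ to the plane cut along $(-\infty,-\frac1{16}]$, and that $\Gc/g^2$ is the Stieltjes transform of a strictly positive density. This answers a question of Haensch, who had tested the property to $100$ loops.

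The equation is converted into an interpolation problem for two entire functions, whose solution is majorized by means of Hilbert's matrix. As an application, the rescaled loop coefficients form a Hausdorff moment sequence, and the diagonal and superdiagonal Pad\'e approximants of the perturbation series enclose $\Gc$ and converge to it at every positive coupling.
\end{abstract}

\subjclass[2020]{30E05, 41A21, 47B35, 81T60}
\keywords{Cusp anomalous dimension, Stieltjes functions, Hausdorff moment sequences, Hilbert matrix, Pad\'e approximants}
\maketitle

\section{Introduction}
For $g>0$, the Beisert--Eden--Staudacher (BES) matrix and the cusp anomalous dimension are
\begin{equation}\label{BES}
K_{ij}=2j(-1)^{j(i+1)}\int_0^\infty\frac{J_i(2gt)J_j(2gt)}{t(e^t-1)}\,dt\quad(i,j\ge1),\qquad
\Gc(g)=4g^2\big[(1+K)^{-1}\big]_{11}.
\end{equation}
The inverse is taken in the Hilbert space of sequences with $\sum j|x_j|^2<\infty$, where $K$ has nonnegative real part. Formula \eqref{BES} is the matrix form of the equation of \cite{BES}; see \cite{BBKS,BK,BDP}. We take it as the definition of $\Gc$. In planar $\mathcal N=4$ super Yang--Mills theory this function governs the divergences of light-like Wilson loops and of scattering amplitudes, and the dimensions of operators of large spin.

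The two ends of the positive axis have been studied in detail. The perturbation series is
\[
\Gc=\sum_{n\ge0}(-1)^n\gamma_n\,g^{2n+2}=4g^2-\tfrac43\pi^2g^4+\tfrac{44}{45}\pi^4g^6-\cdots .
\]
The expansion at $g=+\infty$ was found in \cite{BKK,KSV}, and its exponentially small corrections in \cite{BK,BBP}. Much less is known for complex $g$. The numerical work in \cite{BES,BBKS} indicates branch points at $g=\pm i/4,\pm i/2$, and the analytic structure is left open in \cite{BBKS}.

The perturbation series of the quartic anharmonic oscillator is a Stieltjes series, so its Pad\'e approximants converge \cite{LMSW}. Haensch \cite{Hae} asked whether observables of the gauge theory share this property. He proved it for several observables with closed forms. For $\Gc$ he verified the resulting Hankel inequalities to $100$ loops, and he pointed out that even the required analytic continuation is an unsolved problem. We settle the continuation first.

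\begin{Thm}\label{cont}
As a function of $g^2$, $\Gc$ extends holomorphically to $\mathbb C\setminus(-\infty,-\frac1{16}]$, with continuous boundary values on both sides of the cut. Moreover $\Gc=2g+O(|g|^{1/2})$ as $g\to\infty$, uniformly in $\re g\ge0$.
\end{Thm}

The main theorem determines the sign of the jump across the cut.

\begin{Thm}\label{main}
There is a continuous function $\varrho$ on $[\frac1{16},\infty)$, strictly positive on $(\frac1{16},\infty)$, such that
\[
\frac{\Gc(g)}{g^2}=\int_{1/16}^\infty\frac{\varrho(x)}{x+g^2}\,dx,\qquad g^2\in\mathbb C\setminus(-\infty,-\tfrac1{16}].
\]
\end{Thm}

\begin{Cor}\label{pade}
$(i)$ The numbers $16^{-n}\gamma_n$ are the moments of a positive density on $(0,1)$. In particular they form a completely monotone sequence, and all Hankel matrices $(\gamma_{i+j+m})_{0\le i,j\le N}$ are positive definite.

$(ii)$ For $g>0$ and $n\ge1$, the $n$-th derivative of $\Gc$ with respect to $g^2$ has the sign $(-1)^{n-1}$.

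$(iii)$ The Pad\'e approximants $[N/N]$ and $[N+1/N]$ in the variable $g^2$ converge to $\Gc$ locally uniformly in the cut plane, and $[N/N]<\Gc<[N+1/N]$ for $g>0$.
\end{Cor}

The closest earlier analysis is that of Basso and Korchemsky \cite{BK}. For real $g$ they reduce \eqref{BES} to quantization conditions involving Whittaker functions. Our interpolation problem is a version of those conditions, and our leading term $\theta$ corresponds to their toy model. The factorization by Gamma functions is familiar from \cite{BKK,KSV}, and differential equations in the coupling appear in \cite{BBK}. What we add is control of the whole infinite system up to the imaginary $g$-axis, where the exponentially small terms cease to be small. The numerical input consists only of bounds for explicit functions of one variable. No truncation of \eqref{BES} is used.

\begin{rem}
Haensch also gives evidence for the tilted anomalous dimensions of \cite{BDP}, which depend on an angle $\alpha$. We treat only $\alpha=\pi/4$, which is $\Gc$. The case $\alpha=0$ is in \cite{Hae}. For the other angles in $(0,\pi/2)$ the question remains open.
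\end{rem}

Section \ref{s2} deals with the disc $|g|<\frac14$. Section \ref{s3} sets up the interpolation problem, and Section \ref{s4} solves it and proves Theorem \ref{cont}. Section \ref{s5} shows that $\varrho>0$ outside a short interval next to $\frac1{16}$. Section \ref{s6} treats that interval through a derivative and completes the proofs.

\section{The perturbative disc}\label{s2}

\begin{prop}\label{disc}
$\Gc$ is holomorphic and even in $|g|<\frac14$, with real Taylor coefficients.
\end{prop}

\begin{proof}
Conjugate $K$ so that its factor $2j$ becomes $2\sqrt{ij}$, and work in $\ell^2$. For $|g|\le r<\frac14$ it is dominated entrywise by the positive trace class matrix
\[
N_{ij}(r)=2\sqrt{ij}\int_0^\infty\frac{I_i(2rt)I_j(2rt)}{t(e^t-1)}\,dt .
\]
Let $K^o,N^o$ be the blocks with both indices odd. The functions $\psi_j=\sqrt{2j/u}\,J_j(u)$ with $j$ odd are orthonormal on $(0,\infty)$. If $\re g>0$, rotating the path to $t=u/2g$ gives
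\[
(1+2K^o)_{ij}=\int_0^\infty\psi_i\psi_j\coth(u/4g)\,du .
\]
This matrix has nonnegative real part. Letting $g\to ir$, we get $\|N^o(r)\|\le\frac12$. Next,
\[
\sum_{j\ge1}(-1)^{j-1}2jI_j(u)I_j(v)=uv\,\frac{I_1(u)I_0(v)-I_0(u)I_1(v)}{u-v}\ge0\qquad(u,v>0),
\]
because $I_1/I_0$ increases. Thus the kernel $\sum_j2jI_j(u)I_j(v)$ is at most twice its part with $j$ odd. The norms of $N$ and $N^o$ are those of the corresponding integral operators, so $\|N(r)\|\le1$ for all $r<\frac14$. Since $N(r)\le(r/r')^2N(r')$ entrywise for $r<r'$, we have $\|K(g)\|\le16|g|^2<1$, and the Neumann series converges. Finally $K_{ij}(-g)=(-1)^{i+j}K_{ij}(g)$.
\end{proof}

\section{An interpolation problem}\label{s3}
From now on,
\[
z=8\pi g=iy,\qquad \tau=y-2\pi,\qquad \cR=\{z\,|\,\re z\ge0,\ \im z\ge0,\ |z|\ge6.28\},
\]
\[
c=\frac{\Gamma(3/4)}{\Gamma(1/4)}=0.33798\ldots,\quad w=\frac1{\sqrt2\,\pi},\quad b=6\log2-4,\quad
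\kappa=\frac{y^{1/4}}{2c},\quad \rho=\Big(\frac{6.28}{|z|}\Big)^{3/2}.
\]
The variables $s$, $k$ and $X$ are always related by $k=s-\frac14$ and $X=sz$. Powers are principal, and for real $z$ we take limits from $\im z>0$.

Let $M_j={}_1F_1(\frac34;j;X)$. With Tricomi's function $\Psi$, put
$\Phi_{a,a'}(X)=X^a\Psi(a,1+a-a';X)\sim{}_2F_0(a,a';-1/X)$ and $\Phi_a=\Phi_{a,a}$. Define
\[
B=\frac{\Phi_{5/4}(-X)}{16X^2},\quad A=\Phi_{1/4}(-X)-B,\quad C=\Phi_{-1/4}(X),\quad D=\Phi_{3/4}(X)-C,
\]
and $E=cX^{1/4}(-X)^{-3/4}e^{-X}$. Given $F_1,F_2$, put $U=F_1-F_2/X$ and $V=4F_2-U$. Kummer's connection formula \cite[\S13.2]{DLMF} reads
\[
{}_1F_1(a;1;X)=\frac{e^XX^{a-1}}{\Gamma(a)}\Phi_{1-a}(-X)+\frac{(-X)^{-a}}{\Gamma(1-a)}\Phi_a(X).
\]
Together with $XM_2=M_1-{}_1F_1(-\frac14;1;X)$ and the contiguous relations, it gives
\begin{gather}
F_1M_1-F_2M_2=\frac{e^XX^{-1/4}}{\Gamma(3/4)}\big\{(AU-BV)-E(CV-DU)\big\},\label{conn}\\
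\begin{aligned}
AU-BV&=F_1\Phi_{1/4}(-X)-F_2\Phi_{5/4,1/4}(-X)/X,\\
CV-DU&=4F_2\Phi_{3/4,-1/4}(X)-F_1\Phi_{3/4}(X).
\end{aligned}\label{contig}
\end{gather}
We also need the entire functions
\[
\beta_+(s)=\frac{\Gamma(3/4)}{\Gamma(1-s)\Gamma(\frac34+s)},\qquad \beta_-(s)=\frac{\Gamma(5/4)}{\Gamma(1+s)\Gamma(\frac54-s)} .
\]
Both equal $1$ at $s=0$ and $s=\frac14$, and $\beta_\pm=O(|s|^{-1\pm1/4}e^{\pi|\im s|})$.

\begin{Def}
A \emph{solution} at $z$ is a pair of entire functions $F_1(s),F_2(s)$ with $F_2(0)=1$ such that
\begin{equation}\label{interp}
F_1M_1=F_2M_2\ \ (s\in\tfrac14+\mathbb Z),\quad CV=DU\ \ (s=1,2,\ldots),\quad AU=BV\ \ (s=-1,-2,\ldots),
\end{equation}
and such that $P=V/(\kappa\beta_+)$ and $Q=\kappa U/\beta_-$ have finite limits $P_\infty,Q_\infty$ as $s\to\infty$ at distance at least $\frac1{10}$ from $\frac14\mathbb Z$. We write $F(z)=F_1(0)$.
\end{Def}

\begin{prop}\label{ident}
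If a solution exists at $z>0$, then $\Gc(g)=2g(1-F(z))$.
\end{prop}

\begin{proof}
Put $X=2iu$ and
\[
f(u)=\frac{2\sqrt2\,\pi}{z}\,e^{-X/2}\,\frac{F_1M_1-F_2M_2}{\sin\pi(s-\frac14)} .
\]
This function is entire of exponential type at most $1$, and by \eqref{conn} it is $O(|u|^{-3/2})$ on $\mathbb R$. So it is the Fourier transform of an $H^{1/2}(\mathbb R)$ function supported in $[-1,1]$. Polynomial multiples of $\sqrt{1-x^2}$ are dense among such functions. Hence $f=\sum_j2j\epsilon_jx_jJ_j(u)/u$ with $\sum j|x_j|^2<\infty$, where $\epsilon_j=1$ for odd $j$ and $\epsilon_j=-i$ for even $j$. Separating even and odd parts shows that the system $x_j+\sum_lK_{jl}x_l=\delta_{j1}$ is equivalent to
\begin{equation}\label{weak}
\int_{\mathbb R}h(u)\frac{J_j(u)}u\,du=2\delta_{j1}\quad(j\ge1),\qquad h(u)=|u|\Big(1+\frac{1+i\sgn u}{e^{4\pi|u|/z}-1}\Big)f(u).
\end{equation}
The factor in front of $f$ equals $\frac12X^{1/4}(-X)^{3/4}\sin\pi(s-\frac14)/\sin\pi s$. So \eqref{conn} gives $zh=e^{X/2}H_--e^{-X/2}H_+$, where
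\[
H_-=\Gamma(\tfrac14)\frac{(-X)^{3/4}(AU-BV)}{\sin\pi s},\qquad H_+=\Gamma(\tfrac34)\frac{X^{1/4}(CV-DU)}{\sin\pi s}.
\]
By \eqref{interp}, $H_\pm$ is holomorphic in $\pm\re s>0$, and it is $O(|s|^{-1/2})$ at infinity there. By \eqref{contig}, $H_\pm=4/(\pi s)+O(\log|s|)$ at the origin. Take principal values and close each of the two integrals in its own half-plane. As $du=z\,ds/2i$, each half residue contributes $2\lim_{u\to0}J_j(u)/u=\delta_{j1}$. This proves \eqref{weak}. Therefore $\Gc=4g^2x_1=4g^2f(0)=2g(1-F)$.
\end{proof}

\begin{prop}\label{deriv}
If a solution depends holomorphically on $z$, with locally uniform bounds for $P,Q$ at infinity, then
\[
\frac{d}{dz}\big(z(1-F)\big)=\frac z{16}P_\infty Q_\infty .
\]
\end{prop}

\begin{proof}
By \eqref{conn} and \eqref{contig}, each condition in \eqref{interp} reads $F_1=\vartheta(X)F_2$, where $\vartheta=4(1-M'/M)$ for a solution $M$ of the Kummer equation of $M_1$. Thus
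\begin{equation}\label{ricc}
X\vartheta'=1-\vartheta+X\vartheta(\vartheta/4-1).
\end{equation}
Let a dot denote $z\partial_z$. By \eqref{ricc}, the function
\[
\Xi=\dot F_1F_2-F_1\dot F_2-F_2^2+F_1F_2+\tfrac14XF_1(4F_2-F_1)
\]
vanishes at all the points in \eqref{interp}. So $s\,\Xi/(\sin\pi s\,\sin\pi(s-\frac14))$ is entire. At infinity only the term $\frac14XUV$ contributes, and the limit is $\sqrt2\,zP_\infty Q_\infty/(16\pi)$. The value at $s=0$ is $\sqrt2\,(1-F-zF')/\pi$. Apply Liouville's theorem.
\end{proof}

We now look for a solution in partial fractions, regarding $P,Q$ as functions of $k$. In this variable the zeros of $\beta_+$ and $\beta_-$ are
\[
\cP=\{-m,\ m-\tfrac14\,|\,m\ge1\},\qquad \cQ=\{m,\ -m-\tfrac14\,|\,m\ge1\}.
\]
Let $\theta$ be the value of $M_2/M_1$ at $X=z/4$. Put $P^0=(4-\theta+1/X)/\kappa$, $Q^0=\kappa(\theta-1/X)$, and
\begin{equation}\label{ansatz}
P(k)=P^0(k)+\delta P^0(0)+\sum_{l\in\cP}\frac{k\,a_l}{k-l},\qquad
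Q(k)=Q^0(k)+\delta Q^0(0)+\sum_{l\in\cQ}\frac{k\,a_l}{k-l}.
\end{equation}
Set $F_2=(U+V)/4$ and $F_1=U+F_2/X$. The condition at $s=\frac14$ then holds automatically. Since $\beta_+'(0)-\beta_-'(0)=b$, the condition $F_2(0)=1$, which also makes $F_1$ entire, is
\begin{equation}\label{delta}
16\,\delta=-\kappa\sum_{k\in\cP}\frac{a_k}s-\frac1\kappa\sum_{k\in\cQ}\frac{a_k}s-\frac{4b}z .
\end{equation}
After computing the residues of $(\beta_+/\beta_-)^{\pm1}$, the remaining conditions become
\begin{equation}\label{system}
|k|a_k=\Omega_kQ(k)\quad(k\in\cP),\qquad |k|a_k=\Omega_kP(k)\quad(k\in\cQ).
\end{equation}
For integers $k\ne0$ the weights are
\[
\Omega_k=w\,\omega_ke^{-i|s|\tau},\qquad \omega_k=\lambda_k\Big(\frac{C+B/E}{A+ED}\Big)^{\sgn k},\qquad
\lambda_k=\frac{\Gamma(|s|)\Gamma(|s|+1)}{\Gamma(|k|)\Gamma(|k|+1)}\,|s|^{-(\sgn k)/2}.
\]
At the other points,
\[
|\Omega_k|=\frac{wc\,\lambda_{-m}}{|kz|^{1/2}}\Big|\frac DC\Big|\quad(k=m-\tfrac14),\qquad
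|\Omega_k|=\frac{w\lambda_m|kz|^{1/2}}c\Big|\frac BA\Big|\quad(k=-m-\tfrac14).
\]
Finally, expanding $F_1$ at $s=0$ and using \eqref{delta}, we obtain
\begin{equation}\label{F}
F=\theta+\frac1{16}\sum_{k\in\cQ}\frac{P^0(k)a_k}s-\frac1{16}\sum_{k\in\cP}\frac{Q^0(k)a_k}s+\varepsilon,
\end{equation}
\[
\varepsilon=\frac b{4z}\Big(4-2\theta-\frac{\delta Q^0(0)}\kappa-\sum_{k\in\cQ}\frac{a_k}{4\kappa s}\Big)-\frac{b'}{z^2},\qquad
b'=\frac{b^2+\psi'(\frac34)-\psi'(\frac54)}8-b=0.0123\ldots .
\]

\section{Hilbert's matrix and the analytic continuation}\label{s4}
The weights at the integers have modulus close to $w$ on the imaginary axis, and the other weights are very small. Put $\lambda_k^0=1-\frac1{16|k|}$.

\begin{lem}\label{weights}
Let $z\in\cR$.

$(i)$ We have $|\Omega_{-1}|\le(1+0.02\rho)w$, and $|\Omega_k|\le w$ at the other nonzero integers. Moreover $|k\Omega_k|\le0.0026\rho$ for $k=m-\frac14$, and $|k\Omega_k|\le0.0035\rho$ for $k=-m-\frac14$.

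$(ii)$ The number $\theta$ is finite, $|\kappa P^0(0)|\le6.3$ and $|\kappa Q^0(0)|\le12.5$.

$(iii)$ If $y$ is real, then $|k||\omega_k-1|\le0.1$ for $k<0$. Also $|\omega_{-1}-\lambda^0_{-1}|\le0.106$, and $|k||\omega_k-\lambda_k^0|\le0.064$ for $k\ne-1$.
\end{lem}

\begin{proof}
We have $\lambda_1=0.9185\ldots$ and $\lambda_{-1}=0.9753\ldots$. With Stirling's series one finds
\[
0.018\le(\sgn k)\,k^2(\lambda_k^0-\lambda_k)\le0.038\qquad(k\ne0).
\]
For $0<a\le\frac94$ use $\Phi_a(X)=\Gamma(a)^{-1}\int_0^\infty e^{-u}u^{a-1}(1+u/X)^{-a}du$. It gives $|\Phi_a|\le1$ on the closed right half-plane. If $|\arg X|=\frac\pi2+2\beta$, rotating the path by $\beta$ gives $|\Phi_a|\le\sec^{9/2}\beta$. Put $R=|X|\ge1.57$ and $\epsilon=e^{-|\re X|}$. By convexity in $\sin2\beta$, we have $\sec^{9/2}\beta\le\varsigma:=6-5\epsilon$. The derivative of $\Phi_a$ with respect to $-1/X$ is $a^2\Phi_{a+1}$. So Taylor's formula gives
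\[
|B|\le\frac1{16R^2},\qquad |D|\le\frac5{8R},\qquad |A+B-1|,\ |C-1|\le\frac1{16R},
\]
\[
\Big|A-1-\frac1{16X}\Big|\le\frac{0.112}{R^2},\qquad\Big|C-1+\frac1{16X}\Big|\le\frac{0.018}{R^2},
\]
with an extra factor $\varsigma$ whenever $\Phi_a$ is evaluated in the left half-plane. Hence
\begin{align}
\epsilon\Big|\frac{C+B/E}{A+ED}\Big|&\le\frac{\epsilon(1+\frac1{16R})+0.185\,\varsigma R^{-3/2}}{1-0.112\,\varsigma R^{-2}-0.212\,\epsilon R^{-3/2}}\qquad(s>0),\label{plus}\\
\epsilon\Big|\frac{A+ED}{C+B/E}\Big|&\le\frac{\epsilon(1+\frac1{16R^2})+0.212\,\varsigma R^{-3/2}}{1-0.018\,\varsigma R^{-2}-0.185\,\epsilon R^{-3/2}}\qquad(s<0).\label{minus}
\end{align}
The right sides are fractional linear in $\epsilon\in[0,1]$ and largest at $\epsilon=1$. As $|e^{-i|s|\tau}|=\epsilon$ and $R\ge6.28|s|$, we obtain $(i)$.

At $s=\frac14$ put $\Theta=(B+EC)/(A+ED)$. By \eqref{conn},
\begin{equation}\label{Theta}
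\theta-\frac4z=\frac{4\Theta}{1+\Theta},\qquad \kappa P^0(0)=\frac4{1+\Theta},\qquad Q^0(0)=\kappa^2\Theta P^0(0).
\end{equation}
By \eqref{plus}, $|\Theta|\le0.453R^{-1/2}\le0.362$, which proves $(ii)$. For real $y$, each of the two quotients differs from $1$ by at most
\begin{equation}\label{dev}
\Big(\frac1{8R}+\frac1{16R^2}+\frac{0.397}{R^{3/2}}\Big)\Big/d,
\end{equation}
where $d$ is the denominator in \eqref{plus} or \eqref{minus} at $\epsilon=1$. This gives $(iii)$.
\end{proof}

By Hilbert's inequality, $\mathcal H=(w/(n+m))_{n,m\ge1}$ has norm at most $1/\sqrt2$ on $\ell^2$. Let $e_n=1/n$, and define positive sequences in $\ell^2$ by
\[
T=e+\mathcal H\tilde T,\qquad \tilde T=\mathcal HT .
\]
They can be computed with Legendre functions, as in the spectral theory of Hilbert's matrix \cite{Ros}.

\begin{lem}\label{hilbert}
We have $T_n,\tilde T_n=O(n^{-3/4})$, $wT_1=\frac14$, $w\tilde T_1=\frac1{16}$, $w\langle e,T\rangle=\sqrt2\pi-4$, and
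\[
\|T\|^2\le2.43,\qquad\|\tilde T\|^2\le0.461,\qquad\langle T,\tilde T\rangle\le0.951,
\]
\[
\sum\frac{wT_n}{n-\frac14}\le0.548,\quad\sum\frac{w\tilde T_n}{n-\frac14}\le0.19,\quad
\sum\frac{wT_n}{n+\frac14}\le0.386,\quad\sum\frac{w\tilde T_n}{n+\frac14}\le0.144 .
\]
\end{lem}

\begin{proof}
For $0<|\nu|<\frac12$ let $w_\nu=\sin(\pi\nu)/\pi$ and $\Upsilon(v)={}_2F_1(-\nu,1+\nu;1;\frac v{v-1})$. This Legendre function is holomorphic off $[1,\infty)$, and $\im\Upsilon(1/u+i0)=\sin(\pi\nu)\Upsilon(u)$ for $0<u<1$. By Cauchy's formula,
\[
\Upsilon(v)=1+w_\nu\int_0^1\frac{v\,\Upsilon(u)}{1-uv}\,du .
\]
Let $T_n^\nu=\int_0^1u^{n-1}\Upsilon\,du$. Then $w_\nu T^\nu_n$ is the $n$-th Taylor coefficient of $\Upsilon$, and therefore $T_n^\nu=1/n+w_\nu\sum_mT^\nu_m/(n+m)$. These sequences lie in $\ell^2$, so $T^{\pm1/4}=T\pm\tilde T$. The decay follows from $\Upsilon(u)=O((1-u)^{-1/4})$ for $\nu=\frac14$. We read off $T_1,\tilde T_1$, as well as $wT_2=\frac{17}{128}$ and $w\tilde T_2=\frac{49}{1024}$. Comparing the two sides of Cauchy's formula as $v\to-\infty$ gives
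\[
w_\nu\langle e,T^\nu\rangle=1/w_\nu+2\psi(1)-\psi(-\nu)-\psi(1+\nu).
\]
Thus $w\langle e,T\rangle=\sqrt2\pi-4$ and $w\langle e,\tilde T\rangle=b$. The four sums are bounded by treating $n=1,2$ separately. The derivative of the left side with respect to $w_\nu$ is $\|T^\nu\|^2$, so $\|T+\tilde T\|^2=4.789\ldots$ and $\|T-\tilde T\|^2=0.986\ldots$. Finally $\|T\|^2-\|\tilde T\|^2=\langle e,T\rangle$.
\end{proof}

Let $\alpha_+$ and $\alpha_-$ be the $\ell^2$ norms of $ka_k$ over $k=m-\frac14$ and over $k=-m-\frac14$, respectively.

\begin{prop}\label{major}
Let $z\in\cR$. In \eqref{ansatz}, replace $P^0(k)+\delta P^0(0)$ by any function bounded by $p$ on $\cQ$, and $Q^0(k)+\delta Q^0(0)$ by any function bounded by $q$ on $\cP$. Then \eqref{system} has a unique solution in $\ell^2$. With
\[
p^*=p+\rho(0.029p+0.044q),\qquad q^*=q+\rho(0.038p+0.034q),
\]
it satisfies
\begin{gather}
|P(n)|\le n(p^*T_n+q^*\tilde T_n),\qquad |Q(-n)|\le n(q^*T_n+p^*\tilde T_n)\qquad(n\ge1),\label{m1}\\
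\alpha_+\le0.0026\rho\,(2.28q^*+1.56p^*),\qquad\alpha_-\le0.0035\rho\,(1.59q^*+1.78p^*),\label{m2}\\
\begin{aligned}
\textstyle\sum_{\cP}|a_k/s|&\le\Sigma_P:=(0.563+0.028\rho)q+(0.198+0.028\rho)p,\\
\textstyle\sum_{\cQ}|a_k/s|&\le\Sigma_Q:=(0.149+0.023\rho)q+(0.392+0.018\rho)p.
\end{aligned}\label{m3}
\end{gather}
\end{prop}

\begin{proof}
The matrix $(1/(n-m\pm\frac14))$ has norm at most $\sqrt2\pi=1/w$. Split $a$ into its integer and non-integer parts. The four blocks of the system have norms at most $\left(\begin{smallmatrix}0.73&1.02\\0.02&0.02\end{smallmatrix}\right)$, a matrix of spectral radius less than $0.8$. So iteration from $a=0$ converges to the unique solution. It suffices to see that one step preserves \eqref{m1} and \eqref{m2}.

Write $\frac k{k-l}=l\big(\frac1l+\frac1{k-l}\big)$. The $\ell^2$ norms of $1/(m-\frac14)$ and $1/(m+\frac14)$ are less than $1.595$ and $1.095$. So the non-integer poles contribute at most $6.04\alpha_+$ to $P$ on $\cQ$, and at most $5.54\alpha_-$ to $Q$ on $\cP$. The excess of $|\Omega_{-1}|$ over $w$ adds at most $0.02\rho(q^*/4+p^*/16)$ to $P(n)$. In total these contributions are at most $p^*-p$ for $P$ and $q^*-q$ for $Q$. The equations defining $T,\tilde T$ now reproduce \eqref{m1}. Over the non-integer points,
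\begin{align*}
\|Q(k)/k\|&\le1.595q^*+\|p^*T+q^*\tilde T\|,\\
\|P(k)/k\|&\le1.095p^*+\|q^*T+p^*\tilde T\|+0.02(q^*T_1+p^*\tilde T_1),
\end{align*}
which reproduces \eqref{m2}. Finally \eqref{m3} follows from Lemma \ref{hilbert}, because the non-integer points contribute at most $1.38\alpha_+$ and $0.85\alpha_-$.
\end{proof}

Put
\[
\bar p=\sup_{\cQ}|P^0|,\qquad\bar q=\sup_{\cP}|Q^0|,\qquad p_0=|P^0(0)|,\qquad q_0=|Q^0(0)|.
\]
Below we always take $p=\bar p+|\delta|p_0$ and $q=\bar q+|\delta|q_0$. Note that
\begin{equation}\label{bars}
\bar p\le p_0+\frac5{|\kappa z|},\qquad\bar q\le q_0+\frac{16|\kappa|}{3|z|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{cont}]
Solve \eqref{system} for fixed $\delta$ and substitute into \eqref{delta}. The right side of \eqref{delta} becomes affine in $\delta$. By \eqref{m3}, Lemma \ref{weights}$(ii)$ and $|\kappa|^2>5.48$, its slope has modulus less than $10$. So there is a unique $\delta$, and
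\begin{equation}\label{dbound}
16|\delta|\le|\kappa|\Sigma_P+\Sigma_Q/|\kappa|+4b/|z| .
\end{equation}
The iteration converges uniformly, so $a$, $\delta$ and $F$ are continuous on $\cR$ and holomorphic inside. The numbers $\bar p,\bar q,p_0,q_0$ are $O(1/|\kappa|)$. Hence $\delta=O(1)$, and \eqref{F} gives $F=O(|z|^{-1/2})$.

If $\re z>0$, then $\Omega_k=O(|k|^{-3/2})$ by the proof of Lemma \ref{weights}. So \eqref{m1} gives $ka_k=O(|k|^{-5/4})$ at the integers, and then \eqref{system} gives the same bound at the other points. Thus \eqref{ansatz} defines a solution, and Propositions \ref{ident} and \ref{deriv} apply. Reflection in the real axis continues $\Gc=2g(1-F)$ to $\re z\ge0$, $|z|\ge6.28$. As $6.28<2\pi$, this region overlaps the disc of Proposition \ref{disc}.
\end{proof}

\section{Positivity away from the branch point}\label{s5}
In this section $y\ge2\pi$ is real. We write $\xi=e^{-i\tau}$, and $x=m-\frac14$ in sums over $m\ge1$. The next lemma reads off the argument and modulus of a series on the unit circle from the Hausdorff representation of its coefficients, as Li \cite{Li} does for multiple star polylogarithms.

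\begin{lem}\label{haus}
Let $0<\tau<2\pi$ and $c_m=\int u^{m-1}d\mu(u)$, where $\mu$ is a finite positive measure on $[0,1)$. The argument of $\sum c_me^{-ix\tau}$ lies between $-\frac{3\tau}4$ and $-\frac\pi2-\frac\tau4$. Its modulus is nondecreasing in $\mu$ and in $\cos\tau$.
\end{lem}

\begin{proof}
The sum is $e^{-3i\tau/4}\int d\mu(u)/(1-u\xi)$, which gives the argument. Its squared modulus is
\[
\iint\frac{1-u^2}{|1-u\xi|^2}\,\frac{d\mu(u)\,d\mu(v)}{1-uv}.\qedhere
\]
\end{proof}

The lemma applies to the three sums
\begin{gather*}
\Lambda=\sum\frac{e^{-ix\tau}}x=\log\cot\frac\tau8+i\log\tan\Big(\frac\pi4+\frac\tau8\Big)-\frac{(1+i)\pi}2,\\
S=\sum\frac{e^{-ix\tau}}{mx}=4\Lambda+4e^{i\tau/4}\log(1-\xi),\\
\Lambda_n=\sum\frac{e^{-ix\tau}}x\,\frac{n+\frac14}{n+m}=\int_0^1\frac{e^{-3i\tau/4}}{1-u\xi}\,u^{-1/4}(1-u^{n+1/4})\,du .
\end{gather*}
In particular $|\Lambda_n|\le|\Lambda|$. Put $Q_1=Q^0(-1)=\kappa(\theta+\frac4{3z})$ and
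\[
\mathcal M(y)=1-\re\theta-\tfrac w{16}\re(Q_1^2S).
\]
Table \ref{t1} is computed from the power series of $M_1,M_2$ and the closed forms above. Between its rows we interpolate linearly. The errors are controlled by \eqref{ricc} and by $S'=ie^{i\tau/4}\log(1-\xi)$. These give $|d^2\theta/dy^2|<0.04$ for $y\le12$ and $<0.07$ for $y\le16$. They also give $\mathcal M''<0.25$ on $[6.7,11]$ and $\mathcal M''<0.4$ on $[11,12]$.

\begin{table}[ht]\small
\begin{tabular}{r|rr|rrr|r}
$y$&$\re\theta$&$-\im\theta$&$|\Lambda|$&$|S|$&$-\arg S$&$\mathcal M$\\\hline
$2\pi$&0.8303&0.5891&&2.035&$0^\circ$&\\
6.7&0.8045&0.6275&2.016&1.666&$29.2^\circ$&0.286\\
7&0.7845&0.6549&1.624&1.513&$43.6^\circ$&0.337\\
8&0.7085&0.7442&1.129&1.237&$83.9^\circ$&0.433\\
9&0.6165&0.8287&0.987&1.136&$120.0^\circ$&0.463\\
10&0.5064&0.9053&0.997&1.144&$155.3^\circ$&0.459\\
11&0.3767&0.9694&1.170&1.265&$191.8^\circ$&0.469\\
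12&0.2263&1.0147&1.788&1.583&$233.4^\circ$&0.582\\
13&0.0565&1.0327&&&&\\
14&$-0.1279$&1.0135&&&&\\
15&$-0.3171$&0.9472&&&&\\
16&$-0.4944$&0.8269&&&&
\end{tabular}
\medskip\caption{Values of the explicit functions, to one unit in the last place.}\label{t1}
\end{table}

\begin{table}[ht]\small
\begin{tabular}{l|cccc|ccc|r}
range of $y$&$\bar p$&$\bar q$&$p_0$&$q_0$&$|\delta|$&$\Sigma_P$&$\Sigma_Q$&$\re\theta$\\\hline
$[2\pi,6.7]$&1.40&2.76&1.36&1.96&0.380&2.51&1.39&\\
$[6.7,7]$&1.39&2.79&1.35&1.93&0.385&2.51&1.39&\\
$[7,8]$&1.38&2.89&1.34&1.91&0.456&2.65&1.45&\\
$[8,11]$&1.41&3.13&1.37&1.94&0.531&2.89&1.56&\\
$[11,12]$&1.44&3.18&1.40&1.99&0.541&2.92&1.56&\\\hline
$[12,12.6]$&1.45&3.21&1.42&2.04&0.555&2.96&1.58&0.23\\
$[12.6,16]$&1.56&3.23&1.54&2.28&0.637&3.22&1.75&0.14\\
$[16,22]$&1.76&3.62&1.66&2.63&0.750&3.81&2.06&$-0.30$\\
$y\ge22$, $\re\theta\le0.2$&1.55&3.06&1.48&2.28&0.655&3.10&1.70&0.20\\
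$y\ge22$, $\re\theta>0.2$&1.22&2.49&1.16&1.79&0.501&2.29&1.23&0.50
\end{tabular}
\medskip\caption{Upper bounds on the imaginary axis.}\label{t2}
\end{table}

\begin{lem}\label{apriori}
The upper bounds in Table \ref{t2} hold. Moreover, put $\sigma_j=\sum\Omega_{-m}Q^0(-m)^j/(mx)$. Then
\begin{gather}
|\sigma_1-wQ_1S|\le0.16,\qquad|\sigma_2-wQ_1^2S|\le0.65\qquad(y\le12),\label{sig}\\
|\delta-\kappa\sigma_1/16|\le0.193\qquad(y\le7).\label{dfine}
\end{gather}
\end{lem}

\begin{proof}
For $y\le16$, the bounds for $\bar p,\bar q,p_0,q_0,\re\theta$ come from Table \ref{t1}. The suprema $\bar p$ and $\bar q$ are attained at $k=-\frac54$ and $k=-1$.

For $y\ge16$ we use \eqref{Theta} and \eqref{bars}, with $E=2cy^{-1/2}e^{i(\pi/2-y/4)}$. By \eqref{plus} and \eqref{dev}, $|\Theta/E|\le1.075$ and $|\Theta/E-1|\le0.088$. For $y\ge22$ these numbers improve to $1.047$ and $0.057$. It follows that $\re\theta\le-0.3$ on $[16,22]$ and $\re\theta\le0.2$ on $[22,25.6]$. In the last row we therefore have $y\ge25.6$, $|\Theta|\le0.14$ and $\re\frac4{1+\Theta}<3.8$. This gives $\kappa p_0\le3.84$ and $\re\theta\le0.5$. In these three rows we obtain constant bounds for $\kappa\bar p,\kappa\bar q,\kappa p_0,\kappa q_0$, so the worst case is the smallest $y$.

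For $y\ge7$, the bounds for $|\delta|,\Sigma_P,\Sigma_Q$ follow by solving the linear inequality \eqref{dbound}. For $y\le7$ we can drop most of its second term. By \eqref{system},
\begin{equation}\label{once}
a_{-m}=\frac{\Omega_{-m}}m\Big(Q^0(-m)+\delta Q^0(0)+\sum_{n\ge1}\frac{m\,a_n}{m+n}+r_m\Big),\qquad|r_m|\le5.54\alpha_- .
\end{equation}
Insert this into \eqref{delta}. The coefficient of $a_n/(n+\frac14)$ becomes $\kappa w\Lambda_n'-1/\kappa$, where $\Lambda_n'$ is the sum $\Lambda_n$ with the factors $\omega_{-m}$ inserted. By Lemma \ref{weights}$(iii)$,
\begin{equation}\label{156}
|\Lambda_n'-\Lambda_n|\le\sum\frac{|\omega_{-m}-1|}x\le0.204,\qquad\sum\frac{|\omega_{-m}-1|}{mx}\le0.156 .
\end{equation}
The real part of $u^{-1/4}e^{-3i\tau/4}/(1-u\xi)$ is negative only for $u>2\cos\frac\tau2-1>0.87$, and there it exceeds $-0.27$. Also $\Lambda_1=\Lambda+e^{5i\tau/4}(\xi+\log(1-\xi))$ has real part greater than $0.65$ for $y\le7$. Hence
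\[
\re\Lambda_n'>0.65-0.036-0.204>\frac1{2w\kappa^2},
\]
and so $|\kappa w\Lambda_n'-1/\kappa|\le\kappa w|\Lambda_n'|$. Majorizing term by term as in Proposition \ref{major}, we get $16|\delta|\le\kappa\Sigma_P+0.115$. This gives the first two rows. Omitting the terms that form $\sigma_1$, and using $w\sum1/(mx)>0.4579$, we get
\[
|16\delta-\kappa\sigma_1|\le\kappa(\Sigma_P-0.4579\,\bar q)+0.115 .
\]
The right side increases with $\bar q$, so the entries of the table may be inserted. This proves \eqref{dfine}.

Finally, $\sum|Q^0(-m)-Q_1|/(mx)\le0.684\kappa/y$. With \eqref{156} this gives
\[
|\sigma_j-wQ_1^jS|\le w\big(0.156\,\bar q^{\,j}+0.684\,j\,\bar q^{\,j-1}\kappa/y\big),
\]
and \eqref{sig} follows.
\end{proof}

\begin{prop}\label{far}
For $y\ge6.7$ we have $\re F(iy)<1$.
\end{prop}

\begin{proof}
The tables and \eqref{Theta} give $|\im\theta|\le0.095y$, and hence $\re\varepsilon\le0.012$. By \eqref{F},
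\[
\re F\le\re\theta+\tfrac1{16}(\bar q\,\Sigma_P+\bar p\,\Sigma_Q)+0.012 .
\]
This is less than $0.99$ in each of the last five rows of Table \ref{t2}.

Now let $6.7\le y\le12$. Inserting \eqref{once} into \eqref{F} gives
\[
16(F-\theta-\varepsilon)=\sigma_2+\delta Q^0(0)\sigma_1+\sum_{k\in\cQ}\frac{a_k}s\big(P^0(k)+h_k\big)+r .
\]
Here $|r|\le\bar q(2.58\alpha_-+1.38\alpha_+)\le0.34$, $h_k=0$ for non-integer $k$, and
\[
h_n=\sum\frac{\Omega_{-m}Q^0(-m)}x\,\frac{n+\frac14}{n+m}.
\]
Let $\mathcal B$ be an upper bound for $|P^0(k)+h_k|$ on $\cQ$. By \eqref{sig},
\begin{equation}\label{mid}
\re F\le1-\mathcal M+\tfrac1{16}\big(\mathcal B\,\Sigma_Q+\re(\delta Q^0(0)\sigma_1)\big)+0.074 .
\end{equation}
By \eqref{156}, $h_n$ differs by at most $0.046\bar q$ from
\[
h_n^0=w\kappa\theta\Lambda_n+\frac{w\kappa}z\sum\frac{e^{-ix\tau}}{x^2}\,\frac{n+\frac14}{n+m},\qquad
|h_n^0|\le H:=w\kappa\Big(|\theta||\Lambda|+\frac{2.542}y\Big).
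\]
For $y\ge8$ we take $\mathcal B=\bar p+H+0.046\bar q$.

For $y\le8$ we also bound the component of $h_n^0$ in the direction of $4-\theta$. For the second term of $h_n^0$ it is negative, by Lemma \ref{haus}. For the first term let $\chi=\frac{3\tau}4+\arg(4-\theta)-\arg\theta$. This angle increases from about $67^\circ$ to about $133^\circ$. The function
\[
\re\frac{e^{-i\chi}}{1-u\xi}=\frac{\cos\chi-u\cos(\chi-\tau)}{|1-u\xi|^2}
\]
is at most $0.4$, and it is negative for $u\ge0.54$. So the component is at most $0.4\,w\kappa|\theta|\int_0^{0.54}u^{-1/4}du<0.2$. As $|4-\theta|/\kappa\le1.37$, we may take
\[
\mathcal B=(1.37^2+H^2+0.4\cdot1.37)^{1/2}+\frac{0.8}{\kappa y}+0.046\bar q .
\]

For $y\ge7$ we use $|\delta Q^0(0)\sigma_1|\le|\delta|q_0(w\bar q|S|+0.16)$. For $y\le7$, Table \ref{t1} and \eqref{sig} place $\arg(Q^0(0)\sigma_1^2)$ between $-210^\circ$ and $-130^\circ$. So \eqref{dfine} gives
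\[
\re(\delta Q^0(0)\sigma_1)\le q_0\big(0.193|\sigma_1|-0.64\kappa|\sigma_1|^2/16\big)\le0.19 .
\]
The resulting bounds are as follows.
\[
\begin{array}{l|cccc}
\text{range of }y&[6.7,7]&[7,8]&[8,11]&[11,12]\\\hline
H\le&1.332&1.15&0.94&1.31\\
\mathcal B\le&2.23&2.12&2.50&2.90\\
\re(\delta Q^0(0)\sigma_1)\le&0.19&1.00&1.09&1.40\\
\re F-1+\mathcal M\le&0.280&0.329&0.386&0.445\\\hline
\mathcal M\ge&0.285&0.335&0.400&0.455
\end{array}
\]
The fourth line is \eqref{mid}. Comparing it with the fifth finishes the proof.
\end{proof}

\section{Positivity near the branch point}\label{s6}
Since $\re F(2\pi i)=1$, the method of Section \ref{s5} cannot reach $y=2\pi$. For $2\pi<y\le6.7$ we use Proposition \ref{deriv} instead. The singular factor of $P_\infty Q_\infty$ is supplied by a model. For $|\xi|\le1$ define $Y,\tilde Y$ by the Neumann series of
\[
Y(k)=1+w\sum_{m\ge1}\frac{\lambda_m^0\xi^m\tilde Y(m)}m\frac k{k+m},\qquad
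\tilde Y(k)=w\sum_{m\ge1}\frac{\lambda_m^0\xi^mY(m)}m\frac k{k+m}.
\]
Then $|Y(m)-1|\le mT_m-1$ and $|\tilde Y(m)|\le m\tilde T_m$.

\begin{lem}\label{model}
For $|\xi|<1$ we have $Y(\infty)=\cosh\varphi$ and $\tilde Y(\infty)=\sinh\varphi$, where $\varphi$ is continuous on $\{|\xi|\le1,\ \xi\ne1\}$. If $\xi=e^{-i\tau}$ with $0<\tau\le6.7-2\pi$, then $\zeta=e^{-2\varphi}$ satisfies
\[
|\zeta|\le0.735,\qquad 31^\circ\le\arg\zeta\le48.2^\circ .
\]
\end{lem}

\begin{proof}
Let $\mathcal K_{nm}=w\lambda_m^0\xi^m/(n+m)$ and $\mathcal N=\operatorname{diag}(n)$. The matrix $\mathcal K+\mathcal N\mathcal K\mathcal N^{-1}$ has rank one, with entries $w\lambda_m^0\xi^m/m$. The rank one formula for determinants therefore gives
\[
(Y\pm\tilde Y)(\infty)=\frac{\det(1\pm\mathcal K)}{\det(1\mp\mathcal K)}=e^{\pm\varphi},\qquad\varphi=\sum_{j\text{ odd}}\frac2j\operatorname{tr}\mathcal K^j ;
\]
compare \cite{TW}. Let $\varphi^1=\sum\phi_k\xi^k$ be the same function with all $\lambda_m^0$ replaced by $1$. Since $\mathcal N^{-1}\mathcal H+\mathcal H\mathcal N^{-1}=w\,e\otimes e$, the absolute values of the coefficients of $\varphi-\varphi^1$ have sum at most
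\[
\tfrac18\sum_{j\text{ odd}}\operatorname{tr}(\mathcal N^{-1}\mathcal H^j)=\tfrac1{16}w\langle e,T\rangle<0.0277 .
\]

We claim that $k\phi_k$ is nondecreasing. The $j$-th trace contributes to $k\phi_k$ the amount
\[
\frac{2w^j}j\,k^{1-j}\binom{k-1}{j-1}\,\mathbb E\prod_{i\bmod j}\frac1{u_i+u_{i+1}},
\]
where $(ku_1,\ldots,ku_j)$ is a uniformly chosen composition of $k$ into positive parts. This is the state of a P\'olya urn started with one ball of each of $j$ colours, so $u$ is a martingale in $k$. The product is convex in $u$, so its mean is nondecreasing. The factor $k^{1-j}\binom{k-1}{j-1}$ is nondecreasing too, and the claim follows.

We have $k\phi_k=w$ for $k=1,2$. For $0<\xi<1$ we have $e^{\varphi^1}\le1+w\sum T_m\xi^m=O((1-\xi)^{-1/4})$, so $\lim k\phi_k\le\frac14$. Hence
\[
\varphi^1=-w\log(1-\xi)+\sum_{N\ge3}d_N\sum_{k\ge N}\frac{\xi^k}k,\qquad d_N\ge0,\quad\sum d_N\le\tfrac14-w<0.025 .
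\]
This gives the continuity. In the stated range the inner sum has modulus at most $1/(N\sin\tau)$. Discarding its terms with $k\tau<\frac\pi2$, respectively $k\tau<\pi$, we find
\[
\sum_{k\ge N}\frac{\cos k\tau}k\ge-0.66,\qquad-0.33\le\sum_{k\ge N}\frac{\sin k\tau}k\le\frac{\pi-\tau}2 .
\]
The last inequality follows from the Fej\'er--Jackson inequality $\sum_{k<N}\sin(k\tau)/k>0$. Therefore $|\zeta|\le(2\sin\frac\tau2)^{2w}e^{0.0884}$ and $w(\pi-\tau)-0.072\le\arg\zeta\le\frac\pi4+0.0554$.
\end{proof}

\begin{prop}\label{near}
The function $P_\infty Q_\infty$ extends continuously to $z=iy$, $2\pi<y\le6.7$, and has negative imaginary part there.
\end{prop}

\begin{proof}
First let $\re z>0$. Put $\hat P=e^{-i\tau/8}P$ and $\hat Q=e^{i\tau/8}Q$. For this pair, the weight at an integer $k$ becomes $w\omega_k\xi^{|k|}$. Define
\[
c_P=\hat P_\infty\cosh\varphi-\hat Q_\infty\sinh\varphi,\qquad c_Q=\hat Q_\infty\cosh\varphi-\hat P_\infty\sinh\varphi .
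\]
Then
\begin{equation}\label{prod}
4\zeta P_\infty Q_\infty=\big((1+\zeta)c_P+(1-\zeta)c_Q\big)\big((1-\zeta)c_P+(1+\zeta)c_Q\big).
\end{equation}
The numbers $c_P$ and $c_Q$ are the sums of all residues of
\[
\frac{\hat P(k)Y(-k)-\hat Q(k)\tilde Y(k)}k\qquad\text{and}\qquad\frac{\hat Q(k)Y(k)-\hat P(k)\tilde Y(-k)}k .
\]
At a nonzero integer the residues of the two products nearly cancel. For instance, the first function has residue $w\xi^m(\omega_{-m}-\lambda_m^0)\hat Q(-m)Y(m)/m$ at $-m$. By the bounds of Section \ref{s4}, both series of residues converge uniformly as $\re z\to0$. This proves the continuity, and we now take $y$ real.

By Table \ref{t2}, $p^*\le2.13$, $q^*\le3.7$, $\alpha_+\le0.0306$ and $\alpha_-\le0.0339$. We estimate three groups of residues.

\emph{The nonzero integers.} By Lemma \ref{weights}$(iii)$ and \eqref{m1}, they contribute to $c_P$ at most
\[
0.064w\big\{q^*(\|T\|^2+\|\tilde T\|^2)+2p^*\langle T,\tilde T\rangle\big\}+0.042\,wT_1(q^*T_1+p^*\tilde T_1)\le0.262 .
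\]
For $c_Q$, exchange $p^*$ and $q^*$ in the braces and replace the factor $wT_1$ by $w\tilde T_1$. This gives $0.203$.

\emph{The non-integer points of $\cP\cup\cQ$.} By the Cauchy--Schwarz inequality, as in Proposition \ref{major}, the contributions to $c_P$ and $c_Q$ are at most
\[
\alpha_+(1.595+\|\tilde T\|)+\alpha_-\|T\|\le0.123,\qquad\alpha_+\|T\|+\alpha_-(1.095+\|\tilde T\|)\le0.108 .
\]

\emph{The points $k=0$ and $k=-\frac14$.} Consider
\[
c_P^0=e^{-i\tau/8}\Big(\frac{4-\theta}\kappa+\delta_1P^0(0)+\frac{w\kappa S}z\Big),\qquad
c_Q^0=e^{i\tau/8}\big(\kappa\theta+\delta_1Q^0(0)\big),\qquad\delta_1=\frac{w\kappa Q_1S}{16}.
\]
With $\delta$ in place of $\delta_1$, these are the sums of the two residues, up to the remaining terms of $Y(\pm\frac14)$ and $\tilde Y(\pm\frac14)$. By Lemma \ref{hilbert}, those terms contribute at most
\[
\frac\kappa y(0.548-0.4579+0.022)+\frac{0.144}{\kappa y}\le0.052,\qquad\frac{0.19\,\kappa}y+\frac{0.386}{\kappa y}\le0.098 .
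\]
By \eqref{sig} and \eqref{dfine}, $|\delta-\delta_1|\le0.217$. So replacing $\delta$ by $\delta_1$ costs at most $0.296$ and $0.426$.

The functions $c_P^0,c_Q^0$ are explicit. At $\tau=0$, $0.2$ and $6.7-2\pi$ their values are
\[
\begin{array}{llll}
c_P^0:&1.527-0.092i,&1.406-0.116i,&1.328-0.120i,\\
c_Q^0:&2.212-1.610i,&2.127-1.660i,&2.070-1.674i .
\end{array}
\]
On the whole interval they stay within $0.105$ of $1.43-0.11i$ and within $0.085$ of $2.14-1.64i$, the distances being largest at the ends. Adding all the errors,
\[
|c_P-(1.43-0.11i)|\le0.84,\qquad|c_Q-(2.14-1.64i)|\le0.92 .
\]

At the centres of these discs, the two factors in \eqref{prod} are $c_+-\zeta c_-$ and $c_++\zeta c_-$, with $c_+=3.57-1.75i$ and $c_-=0.71-1.53i$. By Lemma \ref{model}, $\zeta c_-/c_+$ has modulus at most $0.312$ and argument at most $9.3^\circ$ in absolute value. Therefore
\[
-102.5^\circ\le\arg\frac{c_+^2-\zeta^2c_-^2}\zeta\le-81^\circ .
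\]
The relative errors of the two factors are at most
\[
\frac{0.84|1+\zeta|+0.92|1-\zeta|}{|c_+-\zeta c_-|}\le\frac{1.76+0.36|\zeta|}{3.975-1.687|\zeta|}<\sin48^\circ,
\]
\[
\frac{0.84|1-\zeta|+0.92|1+\zeta|}{|c_++\zeta c_-|}\le\frac{1.76+0.45|\zeta|}{3.975+1.66|\zeta|}<\sin27^\circ .
\]
Hence $-177.5^\circ<\arg(P_\infty Q_\infty)<-6^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $y\ge2\pi$ let $G(y)=y(1-\re F(iy))=4\pi\im\Gc(iy/8\pi)$. By Proposition \ref{disc} and continuity, $G(2\pi)=0$. By Propositions \ref{deriv} and \ref{near},
\[
G'(y)=-\frac y{16}\im(P_\infty Q_\infty)>0\qquad(2\pi<y\le6.7).
\]
Together with Proposition \ref{far}, this shows that $G(y)>0$ for all $y>2\pi$. By Theorem \ref{cont}, $\Gc/g^2$ is holomorphic in the cut plane, continuous up to the cut, and $O(1/|g|)$ at infinity. Cauchy's formula gives the representation with
\[
\varrho(x)=\frac{G(8\pi\sqrt x)}{4\pi^2x}.\qedhere
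\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{pade}]
Expanding at $g=0$ gives
\[
16^{-n}\gamma_n=\int_0^1u^n\,\varrho\Big(\frac1{16u}\Big)\frac{du}u,
\]
which proves $(i)$. Part $(ii)$ follows by differentiating $g^2/(x+g^2)$ under the integral. For a Stieltjes function whose measure has infinite support bounded away from $0$, the approximants $[N-1/N]$ and $[N/N]$ are strict lower and upper bounds on the positive axis. By Markov's theorem they converge locally uniformly in the cut plane; see \cite[Chapter 5]{BGM}. Applying this to $\Gc/g^2$ proves $(iii)$.
\end{proof}

\end{document}
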